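\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}

\title[Bifurcation from infinity]{Bifurcation from infinity for Schr\"odinger equations without resonance or Lipschitz conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study bifurcation from infinity for an asymptotically linear Schr\"odinger equation at an isolated eigenvalue of any finite multiplicity. We remove the Palais--Smale and resonance conditions from the theorems of Kryszewski and Szulkin, and we replace their Lipschitz bound by a growth bound for large $|x|$. There are then two solutions of every large norm. Below the essential spectrum an upper bound on the primitive of the nonlinearity already implies bifurcation. Examples show that the constant in this bound is optimal, and they determine which bounds are sufficient in a spectral gap. The existence proofs use a penalization of the norm and Galerkin approximations.
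\end{abstract}

\maketitle

\section{Introduction}

This paper is devoted to large solutions $u\in H^2(\R^d)$ of the equation
\begin{equation}\label{se}
-\Delta u+V(x)u=\lambda u+f(x,u),\qquad x\in\R^d,
\end{equation}
where $f(x,s)/s\to m(x)$ as $|s|\to\infty$. The potential $V$ is $\Delta$-bounded with relative bound less than $1$; for instance, $V\in L^\infty(\R^d)$. Put
\[
\cl:=-\Delta+V-m,\qquad g(x,s):=f(x,s)-m(x)s,\qquad G(x,s):=\int_0^s g(x,t)\,dt .
\]
A number $\lambda_0$ is an \emph{asymptotic bifurcation point} if there are solutions $(u_n,\lambda_n)$ with $\|u_n\|_2\to\infty$ and $\lambda_n\to\lambda_0$. We ask when an isolated eigenvalue $\lambda_0$ of $\cl$ is such a point. The same question will be considered for
\begin{equation}\label{oe}
Lu=\lambda u+N(u),\qquad u\in D(L),
\end{equation}
where $L$ is a selfadjoint operator in a real Hilbert space $E$ and $N$ is a gradient.

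Operators $N$ which are asymptotically linear in the sense of Fr\'echet were studied by Rabinowitz \cite{ra} and, in the gradient case, by Toland \cite{to} and by Schmitt and Wang \cite{sw}, among others. On $\R^d$ the nonlinearity is in general asymptotically linear only in the weaker sense of Hadamard. In this setting Stuart \cite{st} obtained bifurcation at eigenvalues of odd multiplicity lying far enough from the essential spectrum $\sigma_e(\cl)$, and he showed that it can fail at a simple eigenvalue close to $\sigma_e(\cl)$. Positive solutions bifurcating from the principal eigenvalue were found by Genoud \cite{ge}.

The work closest to ours is that of Kryszewski and Szulkin \cite{ks}. They assume that $V$ is bounded and that the Lipschitz constant of $g$ with respect to $s$ satisfies
\begin{equation}\label{lip}
\Lip(g)<\dist(\lambda_0,\sigma_e(\cl)).
\end{equation}
This is enough when the multiplicity is odd. For even multiplicity their abstract result \cite[Theorem 1.2]{ks} requires the Palais--Smale condition for a reduced functional at $\lambda=\lambda_0$. Their result for \eqref{se} \cite[Theorem 1.4]{ks} requires $g$ to be bounded and to satisfy a Landesman--Lazer or a strong resonance condition. \'Cwiszewski and Kryszewski \cite{ck} admitted unbounded potentials and replaced \eqref{lip} by $|f(x,s)|\le\alpha(x)$ with $\alpha\in L^2(\R^d)$. For even multiplicity they still need a Lipschitz condition and one of the two resonance conditions, and $\lambda_0$ has to lie below $\sigma_e(\cl)$. Under a Landesman--Lazer condition and a smallness condition on the Lipschitz constant, Li and Wang \cite{lw} found three solutions for each $\lambda$ on one side of $\lambda_0$ and close to it.

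Our first result shows that the Palais--Smale condition in \cite[Theorem 1.2]{ks} is superfluous, and that more than bifurcation is true. As in \cite{ks}, $\Lip_\infty(N)$ is the limit as $R\to\infty$ of the Lipschitz constant of $N$ on $\{\|u\|\ge R\}$.

\begin{theorem}\label{thm1}
Let $L$ be a selfadjoint operator in $E$ and assume that

\noindent(i) $N=\nabla\psi$ for some $\psi\in C^1(E,\R)$;

\noindent(ii) there is a bounded selfadjoint operator $B$ such that $N(tu)/t\to Bu$ as $t\to+\infty$, for each $u\in E$;

\noindent(iii) $\lambda_0$ is an isolated eigenvalue of $L-B$ of multiplicity $k<\infty$, and
\[
\Lip_\infty(N-B)<\dist(\lambda_0,\sigma_e(L-B)).
\]
Let $S$ be the unit sphere of the eigenspace. Then for each $\eps>0$ and all sufficiently large $r$, equation \eqref{oe} has at least two solutions $(u,\lambda)$ such that $\|u\|=r$ and
\begin{equation}\label{near}
|\lambda-\lambda_0|\le\eps,\qquad \dist(u/r,S)\le\eps .
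\end{equation}
If $N$ is odd, it has at least $k$ pairs $(\pm u,\lambda)$ of such solutions.
\end{theorem}

Condition (ii) follows from the Hadamard asymptotic linearity assumed in \cite{ks}. The conclusion is the counterpart at infinity of the theorem of B\"ohme \cite{bo} and Marino \cite{ma} on bifurcation from zero.

For equation \eqref{se} we make two standing assumptions:
\begin{itemize}
\item[$(f_1)$] $f$ is a Carath\'eodory function and $|f(x,s)|\le\alpha(x)+C|s|$, where $\alpha\in L^2(\R^d)$;
\item[$(f_2)$] $f(x,s)/s\to m(x)$ as $|s|\to\infty$ for a.e.\ $x$, where $m\in L^\infty(\R^d)$.
\end{itemize}
Let $\lambda_0$ be an isolated eigenvalue of $\cl$ of multiplicity $k<\infty$, and let $S$ be the $L^2$-unit sphere of the eigenspace. Denote by $(a,b)$ the component of $\R\setminus\sigma_e(\cl-\lambda_0)$ containing $0$. Thus $a=-\infty$ means that $\lambda_0$ lies below the essential spectrum. We consider three lower and three upper bounds for $g$. Each is required to hold for some $p\in(a,0]$ or $q\in[0,b)$, for all $s\in\R$, and \emph{only for a.e.\ $x$ outside some ball}:
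\[
\begin{array}{llll}
(L_1)& g(x,s)-ps\text{ is nondecreasing in }s,&(U_1)& g(x,s)-qs\text{ is nonincreasing in }s,\\[2pt]
(L_2)& g(x,s)s\ge ps^2-\alpha(x)|s|,&(U_2)& g(x,s)s\le qs^2+\alpha(x)|s|,\\[2pt]
(L_3)& G(x,s)\ge\frac12ps^2-\alpha(x)|s|,&(U_3)& G(x,s)\le\frac12qs^2+\alpha(x)|s|.
\end{array}
\]
In each column a condition implies those below it, and \eqref{lip} implies $(L_1)$ and $(U_1)$. If $a=-\infty$, then $(L_2)$ follows from $(f_1)$.

\begin{theorem}\label{thm2}
Assume $(f_1)$, $(f_2)$, $(L_2)$ and $(U_2)$. Then for each $\eps>0$ and all sufficiently large $r$, equation \eqref{se} has at least two solutions satisfying $\|u\|_2=r$ and \eqref{near}. If $f$ is odd in $s$, it has at least $k$ pairs of them.
\end{theorem}

In particular, \cite[Theorem 1.4]{ks} is true without the boundedness and resonance conditions. The case $p=q=0$ gives the bifurcation theorem of \cite{ck} in every gap and for every multiplicity, with no Lipschitz or resonance condition. For bifurcation alone we can go further.

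\begin{theorem}\label{thm3}
Assume $(f_1)$, $(f_2)$ and one of the following:
\[
\text{(i) $a=-\infty$ and $(U_3)$;}\qquad\text{(ii) $(L_1)$ and $(U_3)$;}\qquad\text{(iii) $(L_3)$ and $(U_1)$.}
\]
Then for each $\eps>0$ and all sufficiently large $r$, equation \eqref{se} has a solution satisfying \eqref{near}. Hence $\lambda_0$ is an asymptotic bifurcation point.
\end{theorem}

So if $g$ does not depend on $x$, an eigenvalue below the essential spectrum is an asymptotic bifurcation point as soon as
\begin{equation}\label{prim}
\lambda_0+\sup_{s\ne0}\frac{2G(s)}{s^2}<\inf\sigma_e(\cl).
\end{equation}
For example, $g(s)=-A\sin s$ is allowed for every $A>0$. In Theorem \ref{thm3} we obtain only $\|u\|_2=r(1+o(1))$, and we do not know whether every large norm is attained. Continua of solutions are not studied here.

The last theorem shows that the hypotheses are sharp. Its first part complements \cite[Remark 5.1]{ks}, where bifurcation is shown to fail for a Lipschitz constant strictly larger than the distance in \eqref{lip}.

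\begin{theorem}\label{thm4}
(i) For every $d\ge1$ there are $V\in L^\infty(\R^d)$ and a bounded odd function $f=f(s)$ such that $0=\inf\sigma(\cl)$ is a simple eigenvalue and $\Lip(f)=\dist(0,\sigma_e(\cl))$, but $0$ is not an asymptotic bifurcation point.

(ii) Let $d=1$, assume $(f_1)$ and $(f_2)$, and let $V-m$ be bounded and constant outside a bounded interval. If $g$ is odd and independent of $x$, and the reverse strict inequality holds in \eqref{prim}, then the conclusion of Theorem \ref{thm3} is false.

(iii) Let $d=1$ and $0<\eps<1$. There are $V\in L^\infty(\R)$ and a bounded function $f$, Lipschitz continuous in $s$, with the following properties. The number $\lambda_0=0$ is a simple isolated eigenvalue of $\cl$. Conditions $(f_1)$, $(f_2)$, $(L_2)$ and $(U_3)$ hold with $\alpha=0$ and $-p=q=\eps\dist(0,\sigma_e(\cl))$. For all $\lambda$ near $0$, the only solution of \eqref{se} is $u=0$. The same is true with $(L_3)$ and $(U_2)$ in place of $(L_2)$ and $(U_3)$.
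\end{theorem}

Thus, in a general spectral gap, \emph{the pair $(L_i)$, $(U_j)$ guarantees asymptotic bifurcation if and only if $i+j\le4$.}

The Liapunov--Schmidt reduction of \cite{ks,st} is not available without a Lipschitz bound. Instead we add the term $\frac\delta2\big|\|u\|^2-r^2\big|$ to the energy. This confines $\lambda$ to $[\lambda_0-\delta,\lambda_0+\delta]$, and no compactness for unbounded sequences at $\lambda=\lambda_0$ is needed. Penalizations of the norm, of a different form, have been used for indefinite problems by Buffoni, Esteban and S\'er\'e \cite{bes}. The passage to the limit in the Galerkin scheme and the counting of critical points are in the spirit of \cite{flrw}. Under the assumptions of Theorem \ref{thm3} compactness may fail, but the part of the norm which is lost turns out to be $o(r)$.

Section \ref{s2} collects two auxiliary facts. In Section \ref{s3} we introduce the approximating functionals, and in Section \ref{s4} we prove Theorem \ref{thm1}. Theorems \ref{thm2} and \ref{thm3} are proved in Section \ref{s5}, and Theorem \ref{thm4} in Section \ref{s6}.

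\medskip
\noindent\textbf{Notation.} The inner product and the norm of $E$ are $\la\cdot,\cdot\ra$ and $\|\cdot\|$. Distances to $S$ are measured in $E$. Weak convergence is written $\wto$, and $C$ stands for various positive constants.

\section{Preliminaries}\label{s2}

Let $L$ be selfadjoint in $E$, and let $0$ be an isolated eigenvalue of multiplicity $k<\infty$. Let $(a,b)$ be the component of $\R\setminus\sigma_e(L)$ containing $0$. Put $H:=D(|L|^{1/2})$, let $Q$ be the symmetric form of $L$ on $H$, and write $Q(v):=Q(v,v)$. The negative, zero and positive parts of the spectrum give a decomposition
\[
H=H^-\oplus H^0\oplus H^+,\qquad v=v^-+v^0+v^+,
\]
which is orthogonal in $E$ and with respect to $Q$. The Hilbert norm of $H$ is given by $\|v\|_H^2=\|v\|^2+Q(v^+)-Q(v^-)$, and $S$ is the unit sphere of $H^0$. If $h\in E$ and $Q(v,w)=\la h,w\ra$ for all $w\in H$, then $v\in D(L)$ and $Lv=h$.

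\begin{lemma}\label{spec}
Let $a<a_1<0<b_1<b$ and $y_j\wto0$ in $H$. Then $y_j^0\to0$ and
\[
Q(y_j^+)\ge b_1\|y_j^+\|^2+o(1),\qquad Q(y_j^-)\le a_1\|y_j^-\|^2+o(1).
\]
\end{lemma}

\begin{proof}
The spectral subspace of $[a_1,b_1]$ is finite-dimensional, so the component of $y_j$ in it tends to $0$ strongly.
\end{proof}

\begin{lemma}\label{cut}
Let $\psi\in C^1(E,\R)$ and $\Lip_\infty(\nabla\psi)<\beta$. There is $\tilde\psi\in C^1(E,\R)$ which vanishes near $0$, equals $\psi$ outside a ball, and has a gradient with Lipschitz constant at most $\beta$ on $E$. If $\psi$ is even, so is $\tilde\psi$.
\end{lemma}

\begin{proof}
Choose $\beta_0<\beta$ and $R\ge1$ so that $N=\nabla\psi$ is $\beta_0$-Lipschitz on $\{\|u\|\ge R\}$. On this set $\|N(u)\|\le C\|u\|$. Integration along rays and great circles gives $|\psi(u)|\le C\|u\|^2$ there. Let $\theta:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put $\zeta(u):=\theta(\nu\log\|u\|)$, where $0<\nu<1$ and $e^{1/\nu}>R$. Then $\|\nabla\zeta(u)\|\le C\nu\|u\|^{-1}$ and $\|\zeta''(u)\|\le C\nu\|u\|^{-2}$. The gradient $\zeta N+\psi\nabla\zeta$ of $\tilde\psi:=\zeta\psi$ vanishes near $\{\|u\|\le R\}$. Its local Lipschitz constant at any other point is at most
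\[
\beta_0+2\|\nabla\zeta\|\,\|N\|+|\psi|\,\|\zeta''\|\le\beta_0+C\nu .
\]
Since $E$ is convex, it suffices to take $\nu$ small.
\end{proof}

\section{The problem and finite-dimensional approximation}\label{s3}

Let $L$ be as in Section \ref{s2} and let $E$ be separable. Suppose that $N=\nabla\psi$, where $\psi\in C^1(E,\R)$, $\psi(0)=0$ and $\|N(u)\|\le C(1+\|u\|)$. For $r\ge1$ put
\[
N_r(v):=\frac{N(rv)}r,\qquad\psi_r(v):=\frac{\psi(rv)}{r^2},\qquad\Phi_r(v):=\frac12Q(v)-\psi_r(v),
\]
and let $N_\infty:=0$. Then $u=rv$ solves \eqref{oe} if and only if $Lv=\lambda v+N_r(v)$. We call a sequence $(r_j)\subset[1,\infty)$ \emph{admissible with limit $r$} if either $r_j=r$ for all $j$, or $r_j\to r=\infty$.

Fix numbers $a<p\le0\le q<b$ and put $c:=(p+q)/2$, $\beta:=(q-p)/2$. We assume throughout that either (A) or (B) below is satisfied. In both, $(v_j)$ is an arbitrary sequence with $v_j\wto v$ in $H$.

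\begin{itemize}
\item[(A)] If $(r_j)$ is admissible with limit $r$, then
\[
\limsup\|N_{r_j}(v_j)-N_r(v)-c(v_j-v)\|\le\beta\limsup\|v_j-v\|.
\]
\item[(B)] If $(r_j)$ is admissible with limit $r$, then $N_{r_j}(v_j)\wto N_r(v)$ in $E$. If $r_j\to\infty$, then
\begin{equation}\label{P}
\tfrac p2\|v_j-v\|^2+o(1)\le\psi_{r_j}(v_j)\le\tfrac q2\|v_j-v\|^2+o(1),
\end{equation}
and for every sequence $w_j\wto0$ in $H^-$,
\begin{equation}\label{conv}
\psi_{r_j}(v_j+w_j)-\psi_{r_j}(v_j)-\la N_{r_j}(v_j),w_j\ra\ge\tfrac p2\|w_j\|^2+o(1).
\end{equation}
\end{itemize}

\begin{lemma}\label{AP}
Condition (A) implies \eqref{P}.
\end{lemma}

\begin{proof}
Applied to constant sequences, (A) gives $N_{r_j}(tv)\to0$ for each $t$. Hence $\psi_{r_j}(v)=\int_0^1\la N_{r_j}(tv),v\ra\,dt\to0$. Let $y_j:=v_j-v$. We may assume that $\|y_j\|\to\ell$. We have
\[
\psi_{r_j}(v_j)-\psi_{r_j}(v)-\tfrac c2\|y_j\|^2=\int_0^1\la N_{r_j}(v+ty_j)-cty_j,y_j\ra\,dt .
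\]
The integrands are uniformly bounded. By (A) and Fatou's lemma, the upper limit of the modulus of the integral is at most $\beta\ell^2/2$.
\end{proof}

Fix $\delta>0$ such that
\[
a<a_1:=p-4\delta,\qquad b_1:=q+4\delta<b,\qquad\sigma(L)\cap(-4\delta,4\delta)=\{0\}.
\]
Lemma \ref{spec} will always be used with these $a_1$ and $b_1$. Choose increasing sequences of finite-dimensional subspaces $F_n^\pm\subset H^\pm$ whose unions are dense in $H^\pm$. Let $F_n:=F_n^-\oplus H^0\oplus F_n^+$, with the norm of $H$. Define
\begin{align*}
J_r(v)&:=\Phi_r(v)+\tfrac\delta2\big|\|v\|^2-1\big|,&&v\in H,\\
J_{r,n}(v)&:=\Phi_r(v)+\tfrac\delta2\sqrt{(\|v\|^2-1)^2+n^{-2}},&&v\in F_n .
\end{align*}
Then $J_r\le J_{r,n}\le J_r+\delta/(2n)$ on $F_n$. Moreover, $J_{r,n}\in C^1(F_n,\R)$ and
\[
J_{r,n}'(v)w=Q(v,w)-\la\Lambda_n(v)v+N_r(v),w\ra,\qquad
\Lambda_n(v):=\frac{\delta(1-\|v\|^2)}{\sqrt{(\|v\|^2-1)^2+n^{-2}}}\in(-\delta,\delta).
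\]

\begin{lemma}\label{comp}
Let $(r_j)$ be admissible with limit $r$, let $n_j\to\infty$ and $|\lambda_j|\le\delta$. Suppose that the vectors $v_j\in F_{n_j}$ are bounded in $E$ and
\begin{equation}\label{appr}
\sup\big\{|Q(v_j,w)-\la\lambda_jv_j+N_{r_j}(v_j),w\ra|:w\in F_{n_j},\ \|w\|_H\le1\big\}\to0 .
\end{equation}
Then, along a subsequence, $\lambda_j\to\lambda$, $v_j\wto v$ in $H$, and $Lv=\lambda v+N_r(v)$. Furthermore:

\noindent(i) if (A) holds, then $v_j\to v$ in $H$;

\noindent(ii) if $r=\infty$, then $v\in H^0$, $\lambda v=0$ and $\Phi_{r_j}(v_j)\ge\delta\|v_j-v\|^2+o(1)$.
\end{lemma}

\begin{proof}
Testing \eqref{appr} with $v_j^+-v_j^-$ gives $\|v_j\|_H^2\le C+o(1)\|v_j\|_H$. So we may assume that $v_j\wto v$ in $H$ and $\lambda_j\to\lambda$.

Suppose that (A) holds. Choose $\tilde v_j\in F_{n_j}$ with $\tilde v_j\to v$ in $H$. Put $y_j:=v_j-\tilde v_j$ and $w_j:=y_j^+-y_j^-$. Since $w_j\wto0$, testing with $w_j$ yields
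\[
Q(y_j,w_j)-c\la y_j,w_j\ra=\lambda_j\la y_j,w_j\ra+\la N_{r_j}(v_j)-N_r(v)-cy_j,w_j\ra+o(1).
\]
We have $b_1-c=c-a_1=\beta+4\delta$. By Lemma \ref{spec}, the left-hand side is at least $(\beta+4\delta)\|y_j\|^2+o(1)$. By (A), the upper limit of the right-hand side is at most $(\beta+\delta)\limsup\|y_j\|^2$. Hence $y_j\to0$ in $E$. The same identity now gives $Q(y_j,w_j)\to0$, so $v_j\to v$ in $H$. Finally, $N_{r_j}(v_j)\to N_r(v)$ by (A).

Thus $N_{r_j}(v_j)\wto N_r(v)$ under either assumption, and the equation for $v$ follows from the density of $\bigcup F_n$. If $r=\infty$, then $Lv=\lambda v$ with $|\lambda|\le\delta$, so $v\in H^0$ and $\lambda v=0$. Under (A) we have $\Phi_{r_j}(v_j)\to0$ by (i) and \eqref{P}, which proves (ii).

It remains to prove the inequality in (ii) under (B). We have $v_j^\pm\wto0$ and $v_j^0\to v$. By \eqref{P} and Lemma \ref{spec},
\[
\Phi_{r_j}(v_j^0+v_j^+)\ge\tfrac12(b_1-q)\|v_j^+\|^2+o(1)=2\delta\|v_j^+\|^2+o(1).
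\]
On the other hand, $\Phi_{r_j}'(v_j)v_j^-=\lambda_j\|v_j^-\|^2+o(1)$ by \eqref{appr}. Using \eqref{conv} with $w_j=-v_j^-$, we obtain
\begin{align*}
\Phi_{r_j}(v_j^0+v_j^+)&\le\Phi_{r_j}(v_j)-\Phi_{r_j}'(v_j)v_j^-+\tfrac12Q(v_j^-)-\tfrac p2\|v_j^-\|^2+o(1)\\
&\le\Phi_{r_j}(v_j)-\delta\|v_j^-\|^2+o(1).
\end{align*}
These two estimates give (ii).
\end{proof}

The next lemma locates the almost critical points of low energy. It is essential that $\gamma$ does not depend on $r$ and $n$.

\begin{lemma}\label{loc}
For each $\eps>0$ there is $\gamma>0$ with the following property. If $r,n\ge1/\gamma$, $v\in F_n$, $J_{r,n}(v)\le\gamma$ and $\|J_{r,n}'(v)\|\le\gamma$, then $\dist(v,S)\le\eps$ and $|\Lambda_n(v)|\le\eps$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $(r_j,n_j,v_j)$ for $\gamma=1/j$. Put $t_j:=\max\{1,\|v_j\|\}$. Lemma \ref{comp} applies to $v_j/t_j$, with $\lambda_j=\Lambda_{n_j}(v_j)$ and with $r_jt_j$ in place of $r_j$. Let $v\in H^0$ be the weak limit. Since $\Phi_{r_j}(v_j)/t_j^2=\Phi_{r_jt_j}(v_j/t_j)$, we get
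\[
\frac1j\ge\frac{J_{r_j}(v_j)}{t_j^2}\ge\delta\Big\|\frac{v_j}{t_j}-v\Big\|^2+\frac\delta2\,\frac{\big|\|v_j\|^2-1\big|}{t_j^2}+o(1).
\]
Hence $\|v_j\|\to1$ and $v_j\to v\in S$ in $E$. As $\lambda v=0$, also $\lambda_j\to0$. This is a contradiction.
\end{proof}

Let $T:=\{v\in H^-\oplus H^0:\|v^-\|\le1,\ \|v^0\|=1\}$.

\begin{lemma}\label{geom}
Let $\eta>0$. For all sufficiently large $r$,
\[
J_r(v)\le\eta-\delta\|v^-\|^2\quad\text{on }T,\qquad J_r(v)\ge-\eta\quad\text{on }H^0\oplus H^+.
\]
\end{lemma}

\begin{proof}
Suppose that the first inequality fails for $v_j\in T$ and $r_j\to\infty$. Then $Q(v_j^-)$ is bounded below, so we may assume that $v_j\wto v$ in $H$. With $y_j:=v_j-v$ we have
\[
Q(v_j)=Q(v)+Q(y_j)+o(1)\le-4\delta\|v^-\|^2+a_1\|y_j\|^2+o(1).
\]
By \eqref{P},
\[
\Phi_{r_j}(v_j)\le-2\delta(\|v^-\|^2+\|y_j\|^2)+o(1)=-2\delta\|v_j^-\|^2+o(1).
\]
On $T$ the penalty term equals $\frac\delta2\|v_j^-\|^2$, and we have a contradiction.

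Suppose that the second inequality fails for $v_j\in H^0\oplus H^+$ and $r_j\to\infty$. Put $t_j:=\max\{1,\|v_j\|\}$ and $w_j:=v_j/t_j$. Then
\[
\Phi_{r_jt_j}(w_j)\le-\eta t_j^{-2}-\tfrac\delta2(1-t_j^{-2})\le-\min\{\eta,\delta/2\}.
\]
So $(w_j)$ is bounded in $H$, and we may assume that $w_j\wto w$. Now \eqref{P} and Lemma \ref{spec} give $\Phi_{r_jt_j}(w_j)\ge\frac12Q(w)+2\delta\|w_j-w\|^2+o(1)$. This is impossible because $Q(w)\ge0$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{s4}

We first prove a result which will also be used for equation \eqref{se}.

\begin{proposition}\label{main}
Under the assumptions of Section \ref{s3}, for each $\eps>0$ and all sufficiently large $r$, equation \eqref{oe} has a solution satisfying \eqref{near} with $\lambda_0=0$. If (A) holds, there are at least two such solutions with $\|u\|=r$, and at least $k$ pairs if $N$ is odd.
\end{proposition}

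\begin{proof}
We may assume that $\eps<\min\{1/4,\delta\}$. Take $\gamma$ from Lemma \ref{loc} and put $\eta:=\min\{\gamma/24,\delta/3\}$. Fix $r\ge1/\gamma$ for which Lemma \ref{geom} holds with $\eta/2$. Below $n\ge1/\gamma$ is large, and we write $J:=J_{r,n}$, $T_n:=T\cap F_n$ and $\partial T_n:=\{v\in T_n:\|v^-\|=1\}$. Then
\begin{equation}\label{levels}
J\le\eta\ \text{ on }T_n,\qquad J\le-2\eta\ \text{ on }\partial T_n,\qquad J>-\eta\ \text{ on }H^0\oplus F_n^+.
\end{equation}

\emph{Step 1: the flow.} Normalize a pseudo-gradient field for $J$ and multiply it by a cutoff function. This gives a locally Lipschitz vector field $X$ on $F_n$, odd if $N$ is odd, such that $\|X\|_H\le1$ and
\begin{gather*}
J'(v)X(v)\ge\tfrac12\|J'(v)\|\,\|X(v)\|_H,\qquad X=0\ \text{ on }\{J\le-2\eta\},\\
\|X\|_H=1\ \text{ on }\{J\ge-\eta,\ \|J'\|\ge1/n\}.
\end{gather*}
Let $\sigma(t,x)$ be the flow of $-X$. It fixes the points of $\partial T_n$.

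Along an orbit starting in $T_n$ the functional $J$ decreases by at most $3\eta$. So the part of the orbit on which $\|J'\|>\gamma$ has length at most $6\eta/\gamma\le1/4$. At the other points of the orbit $\|v^0\|\ge3/4$, by Lemma \ref{loc}. Hence
\begin{equation}\label{away}
\|\sigma(t,x)^0\|\ge1/2\qquad\text{for }x\in T_n,\ t\ge0 .
\end{equation}
Put $\tau:=4n\eta$ and $K_n:=\{v\in F_n:|J(v)|\le\eta,\ \|J'(v)\|<1/n\}$. We claim:
\begin{itemize}
\item[$(*)$] If $x\in T_n$ and $\sigma(2\tau,x)^-=0$, then the orbit of $x$ meets $K_n$ at some time in $[0,\tau]$ and at some time in $[\tau,2\tau]$.
\end{itemize}
Indeed, $-\eta<J\le\eta$ along the orbit up to time $2\tau$, by \eqref{levels}. If the orbit avoided $K_n$ during one of the two intervals, $J$ would decrease by at least $\tau/(2n)=2\eta$.

\emph{Step 2: existence.} Regard $T_n$ as a subset of the manifold $F_n^-\times S$. By \eqref{away}, the maps
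\[
x\mapsto\Big(\sigma(2t,x)^-,\ \frac{\sigma(t,x)^0}{\|\sigma(t,x)^0\|}\Big),\qquad0\le t\le\tau,
\]
form a homotopy of the inclusion $T_n\to F_n^-\times S$ which fixes $\partial T_n$. Their mod $2$ degree at $(0,e)$ is therefore $1$ for each $e\in S$. So for each $e\in S$ there is $x\in T_n$ such that
\begin{equation}\label{hit}
\sigma(2\tau,x)^-=0,\qquad\sigma(\tau,x)^0\in(0,\infty)\,e .
\end{equation}
In particular $K_n\neq\emptyset$.

Now consider any sequence satisfying
\begin{equation}\label{ps}
v_j\in F_{n_j},\qquad n_j\to\infty,\qquad J_{r,n_j}(v_j)\le\gamma,\qquad\|J_{r,n_j}'(v_j)\|\to0 ,
\end{equation}
for example $v_j\in K_{n_j}$. By Lemmas \ref{loc} and \ref{comp}, a subsequence converges weakly to a solution of $Lv=\lambda v+N_r(v)$ with $\lambda=\lim\Lambda_{n_j}(v_j)\in[-\eps,\eps]$. Since $S$ is compact and the norm is weakly lower semicontinuous, $\dist(v,S)\le\eps$. Thus $u=rv$ proves the first assertion.

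From now on assume (A). Then the convergence is strong in $H$. Moreover, $\|v\|=1$, since otherwise $|\Lambda_{n_j}(v_j)|\to\delta>\eps$. Let $K$ be the set of limits of convergent sequences satisfying \eqref{ps}. It suffices to count the points of $K$, and we may assume that $K$ is finite. Let $K':=\{v\in K:J_r(v)\le\eta\}$. Any neighbourhood of $K'$ in $H$ contains $K_n$ for all large $n$. In particular $K'\ne\emptyset$.

\emph{Step 3: orbits near $K'$.} Let $B_\varrho(v)$ denote open balls in $H$. Choose $\varrho<1/4$ so that the balls $B_\varrho(v)$, $v\in K$, have disjoint closures, and $J_r<\gamma/2$ on these closures when $v\in K'$. Sequences \eqref{ps} subconverge to $K$. Hence there is $\mu>0$ such that, for large $n$ and $v\in K'$,
\[
\|J'(w)\|\ge\mu\qquad\text{if }w\in F_n\text{ and }\varrho/2\le\|w-v\|_H\le\varrho .
\]
Choose $\varrho'<\varrho/2$ so that $|J-J_r(v)|<\mu\varrho/8$ on $F_n\cap B_{\varrho'}(v)$ for $v\in K'$ and large $n$. Fix $n$ so large that, in addition, the balls $B_{\varrho'}(v)$, $v\in K'$, cover $K_n$.

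An orbit which starts in $B_{\varrho'}(v)$ and leaves $B_\varrho(v)$ loses at least $\mu\varrho/4$ of energy. From then on $J<J_r(v)-\mu\varrho/8$. Consequently:
\begin{itemize}
\item[$(**)$] Between two visits to $B_{\varrho'}(v)$ an orbit stays in $B_\varrho(v)$. If $N$ is odd, no orbit meets both $B_{\varrho'}(v)$ and $B_{\varrho'}(-v)$.
\end{itemize}

\emph{Step 4: multiplicity.} Suppose that $K'=\{v\}$, and take $x$ as in \eqref{hit} with $e=-v^0/\|v^0\|$. By $(*)$ and $(**)$, $\sigma(\tau,x)\in B_\varrho(v)$. But $\|\sigma(\tau,x)^0-v^0\|\ge\|v^0\|\ge3/4$, a contradiction. So $K'$ has at least two points.

Let $N$ be odd, and suppose that $K'=\{\pm v_1,\dots,\pm v_l\}$ with $l<k$. Put $\chi_i(w):=\max\{0,\varrho'-\|w-v_i\|_H\}$ and define an odd continuous map $h:F_n\to\R^l$ by
\[
h_i(x):=\int_0^\tau\big(\chi_i(\sigma(t,x))-\chi_i(-\sigma(t,x))\big)\,dt .
\]
Let $\Sigma$ be the boundary of $\{x\in F_n^-\oplus H^0:\|x^-\|\le1,\ \|x^0\|\le1\}$. Map $x\in T_n$ to $(\sigma(2\tau,x)^-,h(x))$, and map $x\in\Sigma$ with $\|x^-\|=1$ to $(x^-,h(x))$. The two definitions agree on $\partial T_n$, so we have an odd continuous map $\Sigma\to F_n^-\times\R^l$. By the Borsuk--Ulam theorem it has a zero $x$, which must lie in $T_n$. By $(*)$, during $[0,\tau]$ the orbit of $x$ meets one of the balls $B_{\varrho'}(\pm v_i)$. By $(**)$ it misses the opposite ball. Hence $h_i(x)\ne0$, a contradiction.
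\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Replacing $L$ by $L-B-\lambda_0$ and $N$ by $N-B$, we may assume that $B=0$ and $\lambda_0=0$. Choose $\beta$ with $\Lip_\infty(N)<\beta<\dist(0,\sigma_e(L))$. Only solutions of large norm are sought. So by Lemma \ref{cut} we may assume that $\psi(0)=0$ and that $N$ is $\beta$-Lipschitz on $E$.

We may also assume that $E$ is separable. To see this, take a real $\mu\notin\sigma(L)$ and pass to the smallest closed subspace which contains $\ker L$ and is invariant under $N$ and $(L-\mu)^{-1}$. This subspace is separable and reduces $L$, and the hypotheses are preserved.

If $(r_j)$ is admissible with limit $r$, then by (ii),
\[
\|N_{r_j}(v_j)-N_r(v)\|\le\beta\|v_j-v\|+\|N_{r_j}(v)-N_r(v)\|=\beta\|v_j-v\|+o(1).
\]
Thus (A) holds with $-p=q=\beta$, and Proposition \ref{main} applies.
\end{proof}

\section{Proofs of Theorems \ref{thm2} and \ref{thm3}}\label{s5}

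Let $E:=L^2(\R^d)$ and $L:=\cl-\lambda_0$. The operator $L$ is selfadjoint on $H^2(\R^d)$ and bounded below, and $H=H^1(\R^d)$ with an equivalent norm. By $(f_1)$, the functional $\psi(u):=\int G(x,u)\,dx$ is of class $C^1$ on $E$, and its gradient $N(u)=g(\cdot,u)$ has at most linear growth. Equation \eqref{se} takes the form \eqref{oe}, with $\lambda-\lambda_0$ in place of $\lambda$.

Put $g_r(x,s):=g(x,rs)/r$ and $G_r(x,s):=G(x,rs)/r^2$ for $r\ge1$, and let $g_\infty=G_\infty=0$. Then $|g_r(x,s)|\le\alpha(x)+C|s|$. By $(f_1)$ and $(f_2)$, for a.e.\ $x$ we have $g_r(x,\cdot)\to0$ locally uniformly as $r\to\infty$.

Let $v_j\wto v$ in $H$ and let $(r_j)$ be admissible with limit $r$. By Rellich's theorem, each subsequence of $(v_j)$ has a further subsequence which, on a given ball, converges a.e.\ and is dominated by an $L^2$-function. Hence
\begin{equation}\label{local}
g_{r_j}(\cdot,v_j)\to g_r(\cdot,v)\ \text{ in }L^2_{\rm loc},\qquad G_{r_j}(\cdot,v_j)\to G_r(\cdot,v)\ \text{ in }L^1_{\rm loc}.
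\end{equation}
Below $\Omega_R:=\{|x|>R\}$, where $R$ is so large that the assumed bounds on $g$ hold in $\Omega_R$.

\begin{proof}[Proof of Theorem \ref{thm2}]
Conditions $(L_2)$ and $(U_2)$ give $|g_r(x,s)-cs|\le\beta|s|+\alpha(x)$ for $x\in\Omega_R$. This is also true for $r=\infty$, since $|c|\le\beta$. Therefore in $\Omega_R$,
\[
|g_{r_j}(x,v_j)-g_r(x,v)-c(v_j-v)|\le\beta|v_j-v|+2\beta|v|+2\alpha .
\]
Together with \eqref{local} this yields
\[
\limsup\|N_{r_j}(v_j)-N_r(v)-c(v_j-v)\|\le\beta\limsup\|v_j-v\|+2\big\|\beta|v|+\alpha\big\|_{L^2(\Omega_R)}.
\]
Letting $R\to\infty$ we obtain (A), and Proposition \ref{main} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We verify (B) in cases (i) and (ii). In both cases $(L_3)$ and $(U_3)$ hold. The weak convergence of $N_{r_j}(v_j)$ follows from \eqref{local} and boundedness in $E$. Let $r_j\to\infty$. By \eqref{local} and $(U_3)$,
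\[
\psi_{r_j}(v_j)\le\frac q2\int_{\Omega_R}v_j^2\,dx+\frac{\|\alpha\|\,\|v_j\|}{r_j}+o(1)=\frac q2\|v_j-v\|^2+\frac q2\int_{\Omega_R}v^2\,dx+o(1).
\]
Since $R$ is arbitrarily large, the upper bound in \eqref{P} follows. The lower bound is obtained from $(L_3)$ in the same way.

In case (i) we have $\dim H^-<\infty$, so $w_j\to0$ in \eqref{conv} and both sides tend to $0$. In case (ii), condition $(L_1)$ gives
\[
G_r(x,s+t)-G_r(x,s)-g_r(x,s)t\ge\tfrac p2t^2\qquad\text{for }x\in\Omega_R .
\]
Take $s=v_j(x)$, $t=w_j(x)$ and integrate. The ball $\{|x|\le R\}$ contributes $o(1)$ to both sides because $w_j\to0$ in $L^2_{\rm loc}$. This proves \eqref{conv}, and Proposition \ref{main} applies.

In case (iii) we write the equation as $-Lu=-(\lambda-\lambda_0)u-N(u)$. The operator $-L$ has the same form domain $H$, and its gap is $(-b,-a)$. The function $-g$ satisfies $(L_1)$ with the constant $-q$ and $(U_3)$ with the constant $-p$. So the argument for case (ii) applies to $-L$ and $-\psi$.
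\end{proof}

\section{Proof of Theorem \ref{thm4}}\label{s6}

\begin{proof}[Proof of (i)]
Let $V(x)=1+2d|x|^{-2}$ for $|x|>1$. In the unit ball let $V$ be a constant, chosen so that $\inf\sigma(-\Delta+V)=0$. Then the essential spectrum is $[1,\infty)$, and $0$ is a simple eigenvalue. Its normalized eigenfunction $\vp>0$ decays exponentially. Let $f$ be odd, with $f(s)=s$ on $[0,1]$ and $f(s)=\max\{2-s,-1\}$ for $s\ge1$. Then $m=0$ and $\Lip(f)=1$.

Suppose that $(u_n,\lambda_n)$ are solutions with $\lambda_n\to0$ and $\|u_n\|_2\to\infty$. Put $v_n:=u_n/\|u_n\|_2$. Since $|\Delta v_n|\le C|v_n|$, local elliptic estimates show that the $v_n$ are uniformly bounded and that each of them tends to $0$ at infinity. Hence $-\Delta u_n+2d|x|^{-2}u_n=\lambda_nu_n$ for large $|x|$. By Kato's theorem \cite{ka}, an $L^2$-solution of $-\Delta u+Wu=\lambda u$ in an exterior domain, with $\lambda>0$ and $W$ smooth and $o(1/|x|)$, vanishes near infinity. Together with unique continuation this shows that $\lambda_n\le0$.

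It follows that $\Delta v_n=W_nv_n$ with $W_n\ge2d|x|^{-2}$ for $|x|>1$. As $\Delta|x|^{-d}=2d|x|^{-d-2}$, the maximum principle gives $|v_n|\le C|x|^{-d}$ there. So a subsequence of $(v_n)$ converges in $L^2$ and a.e.\ to a normalized solution of $-\Delta v+Vv=0$. Since $f$ is odd, we may assume that $v=\vp$. Testing the equation with $\vp$ gives
\[
0=\lambda_n\int u_n\vp\,dx+\int f(u_n)\vp\,dx .
\]
The first term is nonpositive for large $n$, and the second tends to $-\int\vp\,dx<0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $\lambda_0=0$, so that $V-m=b$ for $|x|\ge R$. By assumption $2G(s_0)>bs_0^2$ for some $s_0>0$. Every $H^2$-solution satisfies
\[
(u')^2=(b-\lambda)u^2-2G(u)\qquad\text{for }|x|\ge R,
\]
because the difference of the two sides is constant on each half-line and tends to $0$. For small $|\lambda|$ this excludes $|u|=s_0$. So $|u|<s_0$ for $|x|\ge R$, and $|u'(R)|\le C$. Since $|u''|\le C|u|$, Gronwall's inequality gives $\|u\|_\infty\le C$ for all solutions with $|\lambda|$ small. Then $u/r\to0$ uniformly as $r\to\infty$, which is incompatible with \eqref{near} for small $\eps$.
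\end{proof}

\begin{proof}[Proof of (iii)]
We construct a nonlinearity which stops the decay of the eigenfunction as $x\to+\infty$, although its primitive is small. For $\lambda\neq0$ it will preserve a sign which forces the solutions to grow.

\emph{Step 1: the construction.} As in von Neumann and Wigner \cite{nw}, we prescribe the eigenfunction. For small $\kappa>0$ let
\[
\vp(x):=\cos x\,\exp\Big(-2\kappa\int_0^{|x|}\sin^22t\,dt\Big).
\]
Then $-\vp''+V\vp=0$, where
\[
V(x):=-1+W(|x|),\qquad W(x):=4\kappa\sin2x-6\kappa\sin4x+4\kappa^2\sin^42x .
\]
Moreover, $\vp(0)=1$, $\vp(\pi)=-e^{-\pi\kappa}$ and $\vp'(0)=\vp'(\pi)=0$.

Choose $0\le\chi\in C_0^\infty(0,\pi/2)$ such that
\begin{equation}\label{chi}
\int\chi\,dx=2\pi,\qquad(\chi\cos^2x)'\le\tfrac\eps2\cos^2x .
\end{equation}
This is possible because $\int^{\pi/2}\cos^{-2}x\,dx=\infty$: let $\chi\cos^2x$ rise slowly to a positive constant, keep this value until $x$ is close to $\pi/2$, and then drop to $0$. For $0<w<1/2$ let $\zeta$ be a smooth odd function supported in $\{||t|-1|\le w\}$, with $0\le\zeta(t)/t\le1$ and $\zeta(1)=1$.

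We shall fix first $w$ small, depending on $\chi$, and then $\kappa$ small, depending on $\chi$ and $\zeta$. With this order of choices, the constants in $O(\cdot)$ below depend only on $\chi$.

For $x\in[0,\pi]$ put
\[
g_0(x,s):=-\kappa\Big(\chi'+2\chi\frac{\vp'}\vp+\kappa\chi^2\zeta'(s/\vp)\Big)\,\vp\,\zeta(s/\vp),
\]
with $g_0=0$ for $x\notin\supp\chi$. This function is bounded, odd in $s$ and Lipschitz continuous. We have $g_0(x,s)/s=O(\kappa)$, and \eqref{chi} gives $g_0(x,s)s\ge-\eps\kappa s^2$. Since $g_0$ vanishes unless $||s/\vp|-1|\le w$, its primitive is $O(\kappa w)s^2$. So $|2G_0(x,s)|\le\eps\kappa s^2$ for small $w$.

Divide the periods $I_j:=[j\pi,(j+1)\pi)$, $j\ge0$, into consecutive stages $n=1,2,\dots$. If stage $n$ begins with $I_{j_n}$, put $\ell_n:=e^{-\pi\kappa j_n}/n$. The stage consists of $\lceil\ell_n^{-2}\rceil$ \emph{active} periods followed by $n$ \emph{idle} ones. On an active period $I_j$ of stage $n$ define
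\[
f(x,s):=\ell_n\,g_0(x-j\pi,s/\ell_n).
\]
Let $f=0$ on the idle periods and for $x<0$. Then $f=g$ is bounded, odd and Lipschitz continuous in $s$. It satisfies $(f_1)$ and $(f_2)$ with $\alpha=m=0$, and
\begin{equation}\label{small}
g(x,s)s\ge-\eps\kappa s^2,\qquad|2G(x,s)|\le\eps\kappa s^2 .
\end{equation}

\emph{Step 2: a sector of growth.} Let $|\lambda|\le\kappa$, and let $u\not\equiv0$ solve the differential equation \eqref{se} for $x\ge0$. Write $u=\rho\cos(x-\vt)$ and $u'=-\rho\sin(x-\vt)$, and put $z:=g(x,u)/u=O(\kappa)$, with $z=0$ where $u=0$. Then
\[
\vt'=(W-\lambda-z)\cos^2(x-\vt),\qquad(\log\rho)'=-\tfrac12(W-\lambda-z)\sin2(x-\vt).
\]
So $\vt$ and $\log\rho$ vary by $O(\kappa)$ on each period. For $\vt_j:=\vt(j\pi)$ and $\rho_j:=\rho(j\pi)$ we obtain
\begin{equation}\label{incr}
\begin{aligned}
\vt_{j+1}-\vt_j&=\pi\big(\kappa\sin2\vt_j-\lambda/2\big)+O\Big(\kappa^2+\int_{I_j}|z|\Big),\\
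\log(\rho_{j+1}/\rho_j)&=-\pi\kappa\cos2\vt_j+O\Big(\kappa^2+\int_{I_j}|z|\Big).
\end{aligned}
\end{equation}
Let $U(x):=(-1)^ju(x+j\pi)$ for $x\in[0,\pi]$, and put $\theta:=U/\vp$ where $\vp\neq0$. Then $U=\rho_j(\cos(x-\vt_j)+O(\kappa))$ and $\vp U'-\vp'U=\rho_j(\sin\vt_j+O(\kappa))$.

Let $\Gamma:=[\pi/3,2\pi/3]+\pi\mathbb Z$ and suppose that $\vt_j\in\Gamma$. Then $\theta$ is strictly monotone on the half-period containing $\supp\chi$, and
\[
\Big|\frac{\theta'}\theta\Big|=\frac{|\vp U'-\vp'U|}{|\vp U|}\ge\frac12\qquad\text{where }\theta\neq0 .
\]
On an active period, $z\ne0$ requires $x\in\supp\chi$ and $|\theta|/\ell_n\in[1-w,1+w]$. This happens on a set of measure $O(w)$, so $\int_{I_j}|z|=O(\kappa w)$. By \eqref{incr}, the increment of $\vt$ is positive for $\vt_j\in[\pi/3,3\pi/8]$ and negative for $\vt_j\in[5\pi/8,2\pi/3]$, modulo $\pi$. It is always $O(\kappa)$. Since $\cos2\vt_j\le-1/2$, we conclude that
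\begin{equation}\label{cone}
\vt_j\in\Gamma\quad\Longrightarrow\quad\vt_{j+1}\in\operatorname{int}\Gamma\ \text{ and }\ \rho_{j+1}\ge e^\kappa\rho_j .
\end{equation}

The same holds for the linear equation ($z=0$). Its period map has determinant $1$, so it is hyperbolic for $|\lambda|\le\kappa$, and its expanding direction lies in $\operatorname{int}\Gamma$. By Floquet theory and the evenness of $V$, such $\lambda$ do not belong to $\sigma_e(\cl)$. Thus $0$ is a simple isolated eigenvalue and $\dist(0,\sigma_e(\cl))\ge\kappa$. Now \eqref{small} gives $(L_2)$ and $(U_3)$ with the asserted constants.

\emph{Step 3: a sign which is preserved.} For small $|\lambda|$ let $\vp_\lambda$ be the decaying solution of the linear equation on $[0,\infty)$ with $\vp_\lambda(0)=1$. As $\lambda\to0$ it tends to $\vp$ in $L^2(0,\infty)$. Integrating the derivative of the Wronskian, we find that
\[
\vp_\lambda'(0)=\lambda\int_0^\infty\vp\,\vp_\lambda\,dx,
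\]
which is small and has the sign of $\lambda$.

Suppose that $u\in H^2(\R)\setminus\{0\}$ solves \eqref{se} with $|\lambda|$ small. Then $u(x)=u(0)\vp_\lambda(-x)$ for $x\le0$. By uniqueness and oddness we may assume that $u(0)>0$. So we can take $\vt_0=-\arctan\vp_\lambda'(0)$, and $\lambda\vt_0\le0$. Since $\sum\rho_j^2<\infty$, \eqref{cone} shows that no $\vt_j$ lies in $\Gamma$. The increments of $\vt_j$ are $O(\kappa)$, hence $|\vt_j|<\pi/3$ for all $j$.

On an active period of stage $n$ put
\[
Y:=\vp U'-\vp'U-\kappa\chi\vp^2\ell_n\,\zeta(\theta/\ell_n).
\]
Using $(\vp U'-\vp'U)'=-\vp\,(\lambda U+\ell_ng_0(x,U/\ell_n))$ and the definition of $g_0$, we compute
\begin{equation}\label{Y}
Y'=-\kappa\chi\,\zeta'(\theta/\ell_n)\,Y-\lambda\vp U,\qquad Y(0)=\rho_j\sin\vt_j,\qquad Y(\pi)=e^{-\pi\kappa}\rho_{j+1}\sin\vt_{j+1}.
\end{equation}
On an idle period the same formulas hold with $\chi$ replaced by $0$. The integrating factor $\mu$ of \eqref{Y}, with $\mu(0)=1$, tends to $1$ uniformly as $\kappa\to0$. Hence
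\[
\mu(\pi)Y(\pi)=Y(0)-\lambda\int_0^\pi\mu\vp U\,dx,\qquad\int_0^\pi\mu\vp U\,dx=\rho_j\Big(\frac\pi2\cos\vt_j+o(1)\Big)>0 .
\]
By induction, $\lambda\vt_j\le0$ for all $j$.

\emph{Step 4: the case $\lambda\ne0$.} There are arbitrarily long blocks of idle periods. So for every $n$ the linear equation has a solution with $|\vt_j|\le\pi/3$ and $\lambda\vt_j\le0$ for $0\le j\le n$. By compactness, it has a solution with these properties for all $j\ge0$. This solution is not a multiple of $\vp_\lambda$, because $\lambda\vp_\lambda'(0)>0$. Its direction therefore converges to the expanding one, which lies in $\operatorname{int}\Gamma$. This contradicts $|\vt_j|\le\pi/3$.

\emph{Step 5: the case $\lambda=0$.} Now $\vt_0=0$, so \eqref{Y} gives $Y\equiv0$ and $\vt_j=0$ on every period. Thus $U=\theta\vp$ on $[0,\pi]$, with $\theta(0)=\rho_j$ and $\rho_{j+1}=e^{-\pi\kappa}\theta(\pi)$. Here $\theta$ is constant on idle periods, while on active ones
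\[
\theta'=\kappa\chi\,\ell_n\,\zeta(\theta/\ell_n)\ge0 .
\]
In particular $\rho_j\ge e^{-\pi\kappa j}u(0)$, so $\rho_{j_n}\ge\ell_n$ whenever $n\ge1/u(0)$.

The solution of $\dot y=\zeta(y)$ with $y(0)=1$ satisfies $y(2\pi\kappa)=1+2\pi\kappa+o(\kappa)\ge e^{\pi\kappa}$. By \eqref{chi} and comparison, $\rho_j\ge\ell_n$ implies $\rho_{j+1}\ge\ell_n$ on each active period of stage $n$. So every stage with $n\ge1/u(0)$ contributes at least $1$ to $\sum\rho_j^2$. This contradicts $u\in H^2(\R)$.

Finally, replacing $\chi(x)$ by $\chi(\pi-x)$ changes the inequality in \eqref{chi} into $(\chi\cos^2x)'\ge-\frac\eps2\cos^2x$. The first inequality in \eqref{small} then becomes $g(x,s)s\le\eps\kappa s^2$, and the rest of the proof is unchanged. This gives the example satisfying $(L_3)$ and $(U_2)$.
\end{proof}

\end{document}
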